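\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\D{{\mathbb D}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\z{\zeta}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}

\begin{document}
\title[The Nitsche bound for general rings]{The Nitsche bound for general doubly connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31A05, 30C55, 58E20}
\keywords{Harmonic mapping, Nitsche bound, affine modulus, energy-minimal diffeomorphism, affine and linear invariant family}

\begin{abstract}
We disprove the conjecture of Iwaniec, Koh, Kovalev and Onninen that an energy-minimal diffeomorphism takes a ring of modulus $M$ to a ring of modulus at least $\log\cosh M$. We also disprove the analogous statement for harmonic homeomorphisms and the affine modulus. Both fail for every $M$, and we find the bounds that replace them. As $M\to0$, the smallest possible values have the exact orders $M^{-1/2}e^{-\pi^2/M}$ and $e^{-\pi^2/(2M)}$, respectively. As $M\to\infty$, both equal $M+O(1)$.
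\end{abstract}
\maketitle

\section*{Introduction}

This paper asks how much a harmonic homeomorphism can decrease the modulus of a doubly connected domain. For circular annuli the answer is the Nitsche bound, and circular annuli have been expected to remain extremal among arbitrary domains. We show that they never are, and we determine the true order of the loss. The answer is governed by two quantities from the theory of affine and linear invariant families: the hyperbolic derivative of the dilatation, and the order.

A \emph{ring} is a doubly connected domain $\Omega\subset\C$. If it is conformally equivalent to $\{r<|z|<R\}$, its \emph{modulus} is $\Mod\Omega=\log(R/r)$. The following theorem was conjectured by Nitsche \cite{N} and proved by Iwaniec, Kovalev and Onninen \cite{IKO1}.

\begin{other}
A circular annulus $\Omega^*$ is the image of a ring of modulus $M$ under a harmonic homeomorphism if and only if $\Mod\Omega^*\geq\log\cosh M$.
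\end{other}

For a general target no lower bound on $\Mod\Omega^*$ is possible, because harmonicity survives composition with affine maps. There are two established ways around this. The first, from \cite{IKO2}, is to use the \emph{affine modulus}
\[
\Mod_@\Omega^*=\sup\{\Mod A(\Omega^*)\colon A \text{ affine and invertible}\}.
\]
The second, from \cite{IKKO}, is to consider only \emph{energy-minimal} diffeomorphisms between bounded rings. These are the diffeomorphisms $f\colon\Omega\to\Omega^*$ with least Dirichlet integral $\iint_\Omega|Df|^2$, and they are harmonic. Accordingly, we define
\begin{align*}
N(M)&=\inf\{\Mod_@ f(\Omega)\colon \Mod\Omega=M,\ f \text{ a harmonic homeomorphism}\},\\
N_e(M)&=\inf\{\Mod f(\Omega)\colon \Mod\Omega=M,\ f \text{ energy-minimal}\}.
\end{align*}
Circular annuli show that both are at most $\log\cosh M$; see \cite{AIM} for the second. The papers \cite{IKO2} and \cite{IKKO} prove lower bounds that are $M(1-o(1))$ as $M\to\infty$ and exponentially small as $M\to0$. Iwaniec, Koh, Kovalev and Onninen \cite{IKKO} conjectured that
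\begin{equation}\label{conj-e}
N_e(M)=\log\cosh M .
\end{equation}
The corresponding generalized Nitsche bound in the setting of \cite{IKO2} is
\begin{equation}\label{conj-a}
N(M)=\log\cosh M .
\end{equation}
Further existence results appear in \cite{KL}. A different conjecture, on quasiconformal harmonic mappings of annuli, was recently disproved in \cite{KLZ}.

Our main result is the following. We write $X\asymp Y$ when $X/Y$ lies between two positive absolute constants.

\begin{thm}\label{main}
\begin{itemize}
\item[(i)] For every $M>0$ there is an energy-minimal diffeomorphism from a ring of modulus $M$ onto a ring $\Omega^*$, bounded by two convex curves, with
$\Mod_@\Omega^*<\log\cosh M$. Thus \eqref{conj-e} and \eqref{conj-a} fail for every $M$.
\item[(ii)] As $M\to0$,
\[
N(M)\asymp e^{-\pi^2/(2M)}\qquad\text{and}\qquad N_e(M)\asymp M^{-1/2}e^{-\pi^2/M}.
\]
\item[(iii)] There is an absolute constant $C$ such that $N(M)\geq M-C$ and $N_e(M)\geq M-C$ for all $M$.
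\end{itemize}
\end{thm}

For thin rings the conjectured value is about $M^2/2$, so the failure is exponential. We do not determine the exact values of $N$ and $N_e$.

Chuaqui, Hern\'andez and Mart\'{\i}n \cite{CHM} showed that, once conformal and affine changes are factored out, the extremal behavior of a family of harmonic mappings is tied to the hyperbolic derivative of the dilatation. Their extremal mappings are shears of generalized Koebe functions, with a dilatation whose hyperbolic derivative has constant modulus along a geodesic. Both facts have counterparts along the closed geodesic of a ring. The exponentials in (ii) express that the hyperbolic derivative is at most $1$, and periodic versions of these shears show that this bound can be saturated along almost the whole geodesic. The exponent $1/2$ in the factor $M^{-1/2}$ is the reciprocal of the order of the class $\mathcal S$. The device of combining an affine normalization with a length--area estimate is taken from \cite{IKO2}.

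\section{The Modulus of a Ring}

We use the coordinate $\z=s+it$ on a cylinder $\{t_0<t<t_1\}/\ell\Z$. Unless stated otherwise, the cylinder is
\[
S_\ell=S/\ell\Z,\qquad S=\{|t|<\pi/2\},\qquad M=\Mod S_\ell=\frac{2\pi^2}{\ell}.
\]
In this notation, part (ii) of Theorem~\ref{main} reads $N\asymp e^{-\ell/4}$ and $N_e\asymp\sqrt\ell\,e^{-\ell/2}$. The letters $c,C$ denote positive constants independent of $\ell$.

Let $f$ be a diffeomorphism of a cylinder onto a ring $\Omega^*$, with Jacobian $J>0$. The Dirichlet principle, applied to functions of $t$ alone and of $s$ alone, gives the length--area inequalities (see \cite[Ch.~4]{A})
\begin{align}
\Mod\Omega^*&\geq2\pi\int_{t_0}^{t_1}\Big(\int_0^\ell\frac{|f_s|^2}{J}\,ds\Big)^{-1}dt,\label{la1}\\
2\pi\Mod\Omega^*&\leq\iint m(s)^2\,\frac{|f_t|^2}{J}\,ds\,dt\qquad\text{if }\int_0^\ell m\,ds=2\pi.\label{la2}
\end{align}

\begin{lem}\label{lem-seg}
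Let $\Omega^*$ be a bounded ring.
\begin{itemize}
\item[(i)] Suppose that every vertical line over an interval of length $\delta$ contains a segment of length at most $d$ joining the two boundary components. Then $\Mod\Omega^*\leq2\pi d/\delta$.
\item[(ii)] Suppose that $\Omega^*$ has diameter at most $D$, and that its inner boundary has width at least $w$ in every direction. If $A$ is affine with maximal dilatation $K$, then $\Mod A(\Omega^*)\leq 2\pi D/(Kw)$. Moreover,
\[
\Mod_@\Omega^*\leq\big(2\pi (D/w)\Mod\Omega^*\big)^{1/2}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The curves joining the boundary components have modulus $2\pi/\Mod\Omega^*$, and the given segments have modulus at least $\delta/d$. This proves (i). For (ii) we may assume $A(u+iv)=Ku+iv$, and then (i) applies with $\delta=Kw$ and $d=D$. Multiplying this bound by $\Mod A(\Omega^*)\leq K\Mod\Omega^*$ gives the last assertion.
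\end{proof}

\begin{lem}\label{lem-univ}
Let $f$ be of class $C^1$ on a closed cylinder, with $f_s\neq0$ there and $J>0$ in the interior. If both boundary curves of $f$ are simple, then $f$ is a diffeomorphism of the open cylinder onto a bounded ring.
\end{lem}

\begin{proof}
The two curves are regularly homotopic, so they have the same orientation. For a point on neither curve, the number of preimages is the difference of the two winding numbers, hence at most $1$. Since $f$ is open, it is injective.
\end{proof}

\section{Affine and Linear Invariant Families}

\subsection{The dilatation}
By Lewy's theorem, a harmonic homeomorphism of $S_\ell$ has nonvanishing Jacobian, and we always take it to be positive. On $S$ we write $f=h+\overline g$, with $h',g'$ analytic and periodic. The dilatation $\omega=g'/h'$ maps $S$ into $\D$.

Let $d$ denote hyperbolic distance, for the metrics $|d\z|/\cos t$ in $S$ and $2|dz|/(1-|z|^2)$ in $\D$. Then
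\[
\frac{|f_s|^2}{J}\leq K:=\frac{1+|\omega|}{1-|\omega|}=e^{d(0,\omega)}.
\]
The affine change $f-\overline{\varepsilon f}$, $|\varepsilon|<1$, replaces $\omega$ by $(\omega-\varepsilon)/(1-\overline\varepsilon\omega)$. It therefore replaces $K$ by $e^{d(\varepsilon,\omega)}$, and it leaves unchanged the modulus of the hyperbolic derivative,
\begin{equation}\label{sp}
|\omega^*|=\frac{2\cos t\,|\omega'|}{1-|\omega|^2}\leq1 .
\end{equation}

\subsection{The order}
Let $\mathcal S_H$ be the family of sense-preserving univalent harmonic mappings $H+\overline Q$ of $\D$ with $H(0)=Q(0)=0$ and $H'(0)=1$. We use three classical facts \cite{CSS,SS}, \cite[Ch.~6]{D}.
\begin{itemize}
\item The order $\alpha=\sup|H''(0)|/2$ of $\mathcal S_H$ is finite.
\item $|H'(z)|\geq(1-|z|)^{\alpha-1}(1+|z|)^{-\alpha-1}$.
\item If $Q'(0)=0$, then $|H(z)+\overline{Q(z)}|\geq|z|/16$.
\end{itemize}
The next proposition shows that the order drops to $2$, at a power rate, when the product $H'Q'$ is small.

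\begin{prop}\label{prop-order}
There are absolute constants $C,\gamma>0$ with the following property. If $f=H+\overline Q\in\mathcal S_H$ and $|H'(z)Q'(z)|\leq k(1-|z|)^{-2}$ in $\D$, then $|H''(0)|/2\leq2+Ck^\gamma$.
\end{prop}

\begin{proof}
Let $0<\delta\leq1/2$. On the disk $|z|\leq1-\delta$ we have $|H'|\geq c\delta^{\alpha-1}$, and hence $|Q'|\leq Ck\delta^{-\alpha-1}$. Let $z\neq w$ lie in this disk. Apply to $f$ the Koebe transform at $w$, followed by the affine change that makes the dilatation vanish at the origin. The third fact above then gives
\[
|f(z)-f(w)|\geq\frac1{16}\big(|H'(w)|-|Q'(w)|\big)(1-|w|^2)\frac{|z-w|}{|1-\overline wz|}.
\]
If $k\leq c_0\delta^{2\alpha+1}$ with $c_0$ small enough, it follows that
\[
|f(z)-f(w)|\geq c\delta^\alpha|z-w|>|Q(z)-Q(w)|.
\]
So $H$ is univalent in $|z|<1-\delta$, and $|H''(0)|/2\leq2/(1-\delta)$ by Bieberbach's theorem. Take $\gamma=1/(2\alpha+1)$ and $\delta=(k/c_0)^\gamma$ if this is at most $1/2$. Otherwise use $|H''(0)|/2\leq\alpha$.
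\end{proof}

\section{Energy-Minimal Mappings}

\subsection{The Hopf differential}
We quote the following from \cite{IKKO}, written in the coordinate $\z$.

\begin{other}
An energy-minimal diffeomorphism of a cylinder onto a bounded ring is harmonic, and $h'g'$ is a real constant.
\end{other}

We have $|f_s|^2-|f_t|^2=4\re(h'g')$, and $f_s\perp f_t$ when $h'g'$ is real. If $h'g'\leq0$, then $|f_s|^2\leq J$, and \eqref{la1} gives $\Mod\Omega^*\geq M$. So in proving lower bounds for $N_e$ we may assume, after a dilation, that $h'g'=1/4$. Then
\begin{equation}\label{G}
h'=\tfrac12e^G,\qquad g'=\tfrac12e^{-G},\qquad G=\rho+i\theta,\quad\rho>0,
\end{equation}
with $G$ analytic, and
\begin{equation}\label{frame}
f_s=e^{i\theta}\cosh\rho,\qquad f_t=ie^{i\theta}\sinh\rho,\qquad K=\coth\rho.
\end{equation}

The converse is a special case of results in \cite{IO}. We include the short proof.

\begin{lem}\label{lem-min}
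A diffeomorphism of the form \eqref{G} from a cylinder onto a bounded ring is energy-minimal.
\end{lem}

\begin{proof}
Every competitor has the form $f\circ\chi$, where $\chi=\chi_1+i\chi_2$ is a diffeomorphism of the cylinder. By \eqref{frame},
\[
|D(f\circ\chi)|^2=|\nabla\chi_1|^2+\sinh^2(\rho\circ\chi)\,|D\chi|^2\geq(\partial_s\chi_1)^2+2\sinh^2(\rho\circ\chi)\,|J_\chi|.
\]
Along each horizontal circle $\chi_1$ changes by $\pm\ell$. Hence the energy of $f\circ\chi$ is at least $\iint(1+2\sinh^2\rho)$, which is the energy of $f$.
\end{proof}

\subsection{Perturbations of the Nitsche mapping}
We can now prove part (i) of Theorem~\ref{main}. Use the cylinder $\z=s-i\tau$, with $0<\tau<M$ and period $2\pi$. Define $f$ by \eqref{G} with $G=i(\z+2\epsilon\sin3\z)$, so that
\[
\rho=\tau+2\epsilon\sinh3\tau\cos3s,\qquad\theta=s+2\epsilon\cosh3\tau\sin3s .
\]
For small $\epsilon$ we have $\rho>0$ and $\theta_s>0$. Since $f_s(\z+2\pi/3)=e^{2\pi i/3}f_s(\z)$, the mapping $f$ is single-valued. Its boundary curves are convex, with rotation index one. By Lemmas~\ref{lem-univ} and \ref{lem-min}, $f$ is an energy-minimal diffeomorphism onto a ring $\Omega_\epsilon$. With a suitable constant of integration, $f$ depends smoothly on $\epsilon$ and $\Omega_0=\{1<|w|<\cosh M\}$.

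For a linear map $A$ of determinant $1$, put $q(\beta)=|A(ie^{i\beta})|^2$. Then $\int_0^{2\pi}d\beta/q(\beta)=2\pi$. Applying \eqref{la2} to $A\circ f$ with $m=1/q$ gives
\[
2\pi\Mod A(\Omega_\epsilon)\leq I(\epsilon,A):=\int_0^M\!\!\int_0^{2\pi}\tanh\rho\,\frac{q(\theta)}{q(s)^2}\,ds\,d\tau .
\]
The function $I$ is smooth, and $I(0,A)=2\pi\log\cosh M$ for every $A$. The substitution $s\mapsto s+\pi$ shows that $I$ is even in $\epsilon$. If $A$ is a rotation, then $q\equiv1$ and
\[
\partial_\epsilon^2I(0,A)=4\iint\tanh''(\tau)\,\sinh^23\tau\,\cos^23s\,ds\,d\tau<0 .
\]
Consequently there are $c>0$ and a neighborhood $\mathcal U$ of the rotations such that, for small $\epsilon$,
\[
\Mod A(\Omega_\epsilon)\leq\log\cosh M-c\epsilon^2,\qquad A\in\mathcal U.
\]

It remains to treat $A\notin\mathcal U$. By Lemma~\ref{lem-seg}(ii), only a compact set of such maps matters. Carleman's inequality \cite{C} bounds $2\Mod$ by the logarithm of the ratio of the areas enclosed by the two boundary curves, with equality only for circular annuli. Hence $\Mod A(\Omega_0)<\log\cosh M$ on this compact set. By continuity of the modulus, the inequality persists uniformly for small $\epsilon$. Therefore $\Mod_@\Omega_\epsilon<\log\cosh M$ for small $\epsilon\neq0$. \qed

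\section{Proof of the Main Theorem}

We now turn to parts (ii) and (iii).

\subsection{A lemma}
The modulus of the image is controlled by the dilatation on the closed geodesic $t=0$.

\begin{lem}\label{lem-core}
If $f$ is a harmonic homeomorphism of $S_\ell$ onto $\Omega^*$, then
\[
\Mod\Omega^*\geq4\pi\log2\,\Big(\int_0^\ell K(s)\,ds\Big)^{-1}.
\]
\end{lem}

\begin{proof}
By \eqref{sp},
\[
K(s+it)\leq K(s)\,e^{d(s,s+it)}=K(s)\,\frac{1+|\sin t|}{\cos t}.
\]
Insert this in \eqref{la1}, and use $\int_{-\pi/2}^{\pi/2}\cos t/(1+|\sin t|)\,dt=2\log2$.
\end{proof}

\subsection{Lower bounds for thin rings}
We begin with $N$. By \eqref{sp}, the closed curve $s\mapsto\omega(s)$ has hyperbolic speed at most $1$, so its diameter $2R$ is at most $\ell/2$. Let $p_1,p_2$ be points of the curve at distance $2R$, and let $\varepsilon$ be their hyperbolic midpoint. For every $x\in\D$,
\[
2\cosh R\,\cosh d(x,\varepsilon)=\cosh d(x,p_1)+\cosh d(x,p_2).
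\]
Moreover, for $j=1,2$,
\begin{align*}
\int_0^\ell\cosh d(\omega(s),p_j)\,ds&\leq2\int_0^{\ell/2}\cosh\min\{\sigma,2R\}\,d\sigma\\
&=2\sinh2R+(\ell-4R)\cosh2R .
\end{align*}
Put $y=\ell/4-R\geq0$. The affine change $f-\overline{\varepsilon f}$ then satisfies
\[
\int_0^\ell K\,ds\leq2\int_0^\ell\cosh d(\omega(s),\varepsilon)\,ds\leq2e^R(2+4y)\leq8e^{-1/2}e^{\ell/4}.
\]
Lemma~\ref{lem-core} now gives, for every $M$,
\begin{equation}\label{lowN}
N(M)\geq e^{-\ell/4}=e^{-\pi^2/(2M)} .
\end{equation}

We pass to $N_e$. Let $f$ be as in \eqref{G}, with $\ell$ large. Since $G$ maps $S$ into the right half-plane, the Schwarz--Pick lemma gives
\begin{equation}\label{harnack}
|G'(s)|\leq\rho(s).
\end{equation}
Where $\rho$ is large, univalence gives more. Fix $s$, and let
\[
r=\tanh(\ell/4),\qquad \sigma(z)=s+\log\frac{1+rz}{1-rz}.
\]
Then $\sigma(\D)$ lies in one period of $S$, so
\[
H+\overline Q=\frac{f\circ\sigma-f(s)}{h'(s)\sigma'(0)}\in\mathcal S_H .
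\]
Here $H''(0)/2=rG'(s)$ and $|H'Q'|=e^{-2\rho(s)}|1-r^2z^2|^{-2}$. Proposition~\ref{prop-order} yields
\begin{equation}\label{order}
|G'(s)|\leq\big(2+Ce^{-2\gamma\rho(s)}\big)\coth(\ell/4).
\end{equation}

We claim that
\begin{equation}\label{claim}
\int_0^\ell\frac{ds}{\rho(s)}\leq C\,\frac{e^{\ell/2}}{\sqrt\ell}.
\end{equation}
This is clear if $\rho(s)\geq\ell^2e^{-\ell/2}$ for all $s$. Otherwise, after a translation, $\rho(0)<\ell^2e^{-\ell/2}$. Put $L=\ell/2-2\log\ell-1$. By \eqref{harnack}, for $|s|\leq L$ we have
\[
\rho(s)\leq\rho(0)e^{|s|}\leq1/e,\qquad|\theta(s)-\theta(0)|\leq1/e .
\]
So the image of $[-L,L]$ is nearly straight, and $|f(L)-f(-L)|\geq2L\cos(1/e)\geq\ell/2$.

The closed curve must cover this distance again during the interval $[L,\ell-L]$, which has length $4\log\ell+2$. The part of this interval where $\rho<1$ contributes only $O(\log\ell)$ to the length. Hence, if $s_1<s_2$ are the first and last points of the interval with $\rho=1$, then
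\[
\int_{s_1}^{s_2}\cosh\rho\,ds\geq\ell/4 .
\]
Now $\int_0^\rho(2+Ce^{-2\gamma x})^{-1}dx\geq\rho/2-C'$. So integrating \eqref{order} gives $\rho(s)\leq2|s-s_j|+C$ on $[s_1,s_2]$, for $j=1,2$. With $b=s_2-s_1$ it follows that $\ell/4\leq Ce^b$, and thus
\[
\log\ell-C\leq b\leq4\log\ell+2 .
\]
Finally, \eqref{harnack} gives $1/\rho(s)\leq e^{|s-s_j|}$. Integrating over the two arcs of the circle between $s_1$ and $s_2$, we obtain
\[
\int_0^\ell\frac{ds}\rho\leq2e^{b/2}+2e^{(\ell-b)/2},
\]
which proves \eqref{claim}. Since $K=\coth\rho\leq1+1/\rho$, Lemma~\ref{lem-core} shows that
\begin{equation}\label{lowNe}
N_e(M)\geq c\sqrt\ell\,e^{-\ell/2}\qquad\text{for large }\ell .
\end{equation}

\subsection{Lower bounds for thick rings}
Use the variable $z=e^{2\pi i\z/\ell}$, and write $|z|=e^\tau$ with $|\tau|<M/2$. By \eqref{la1},
\begin{equation}\label{thick}
\Mod\Omega^*\geq\int_{-M/2}^{M/2}\min_{|z|=e^\tau}\frac1K\,d\tau,\qquad \frac1K\geq\max\{0,1-2|\omega|\}.
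\end{equation}

For $N$, make an affine change so that $\omega=0$ at $z=1$. Then $\omega=\sum_{n\neq0}c_n(z^n-1)$ with $|c_n|\leq e^{-|n|M/2}$. Hence $|\omega|\leq4x/(1-x)$, where $x=e^{|\tau|-M/2}$, and
\[
N(M)\geq M-2\int_0^1\min\Big\{1,\frac{8x}{1-x}\Big\}\frac{dx}x>M-7 .
\]

For $N_e$, let $f$ be as in \eqref{G}, so that $|\omega|=e^{-2\rho}$. Each circle $|z|=e^\tau$ is mapped to a simple curve, along which $\theta$ changes by $\pm2\pi$. The mean of $\rho$ over this circle is therefore a positive linear function of $\tau$ with slope $\pm1$. By Harnack's inequality, $\rho\geq c(M/2\pm\tau)$ for $|\tau|\leq M/2-1$, with $c$ absolute. Then \eqref{thick} gives $\Mod\Omega^*\geq M-2-1/c$. This proves (iii).

\subsection{Upper bounds}
It remains to show that \eqref{lowN} and \eqref{lowNe} are sharp. For all large $\ell$, the last section constructs a harmonic homeomorphism $f_0$ and an energy-minimal diffeomorphism $f_1$ of $S_\ell$ with
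\begin{equation}\label{upper}
\Mod_@f_0(S_\ell)\leq Ce^{-\ell/4},\qquad\Mod f_1(S_\ell)\leq C\sqrt\ell\,e^{-\ell/2}.
\end{equation}

\section{The mappings $f_0$ and $f_1$}

Both mappings have the form $u+iv$, with $u=\re\int X\,d\z$ and $v=\im\int Y\,d\z$. The functions $X,Y$ are analytic on $\overline S$, have period $\ell$, and take conjugate values at $\z$ and $-\overline\z$. Thus
\[
u_s=\re X,\qquad v_s=\im Y,\qquad|\nabla v|=|Y|,\qquad J=\re(X\overline Y).
\]
Since $v_s$ is odd in $s$, the function $v$ is even and periodic.

To apply Lemma~\ref{lem-univ} we must check that the boundary curves are simple. A curve $\Gamma$ of period $\ell$ is simple if, for some $0<T_0<T<\ell/2$,
\begin{itemize}
\item[(a)] $\Gamma$ is injective on $[-T,T]$;
\item[(b)] $\Gamma$ is injective on $[T_0,\ell-T_0]$;
\item[(c)] $\Gamma([-T_0,T_0])$ and $\Gamma([T,\ell-T])$ are disjoint.
\end{itemize}

\subsection{The mapping $f_0$}
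For $0<\eta<1$, let
\[
F(\z)=\frac1{i-\sinh(\z/4)},\qquad p_0(\z)=\frac1{1+\eta\cosh\z}.
\]
The function $F$ is univalent and zero-free on $\overline S$, with $F'\neq0$ and $F(-\overline\z)=-\overline{F(\z)}$. As $s\to\pm\infty$, we have $F\to0$ and $F'\sim\frac12e^{\mp\z/4}$. Fix $T_0$ such that $|\arg F'|\leq\pi/4$ for $|s|\geq T_0$. Then fix $T>T_0$ such that
\[
\sup_{|s|\geq T}|F|<\tfrac12\min_{|s|\leq T_0}|F|.
\]
Since $\re\cosh\z\geq0$ on $\overline S$, we have
\[
\re p_0>0,\qquad|p_0|\leq\min\{1,C_\eta e^{-|s|}\},\qquad|p_0-1|\leq\eta\cosh s .
\]

Define
\[
U(\z)=\sum_{k\in\Z}F(\z-k\ell),\qquad p(\z)=\sum_{k\in\Z}p_0(\z-k\ell),\qquad X=U',\quad Y=pU'.
\]
Let $f_0=u+iv$, with $u=\re U$ and $v(0)=\im F(0)$. This is the shear of $U$ with dilatation $(1-p)/(1+p)$. Far from the multiples of $\ell/2$, the functions $U$ and $p$ behave like multiples of $e^{\pm\z/4}$ and $e^{\pm\z}$. In the variable $z$ given by $e^{\pm\z}=(1+z)/(1-z)$, this is a generalized Koebe function sheared by a dilatation with $|\omega^*|=1$, as in \cite{CHM}.

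For $|s|\leq\ell/2$,
\[
|U-F|+|U'-F'|\leq Ce^{-\ell/8},\qquad|p-p_0|\leq C_\eta e^{-\ell/2}.
\]
For $T_0\leq s\leq\ell-T_0$, every term of the series for $U'$ lies in the sector $|\arg|\leq\pi/4$, so $u_s>0$. Hence $U'\neq0$ and $J=|U'|^2\re p>0$ on $\overline S$, for large $\ell$.

Since $|F'|\leq Ce^{-|s|/4}$, dominated convergence shows that $f_0$ is as close as we wish to $F$ in $C^1(\{|s|\leq\ell/2\})$, provided $\eta$ is small and then $\ell$ is large. This gives (a) and (c) for both boundary curves, and (b) holds because $u_s>0$. We fix such an $\eta$. By Lemma~\ref{lem-univ}, $f_0$ is a homeomorphism onto a ring $\Omega^*$. The closeness to $F$ also shows that the ratio $D/w$ in Lemma~\ref{lem-seg} is bounded independently of $\ell$.

By symmetry, $u=0$ on the segment $s=\ell/2$. For $|s-\ell/2|\leq1$,
\[
u_s\geq ce^{-\ell/8},\qquad|\nabla v|=|pU'|\leq Ce^{-\ell/2}e^{-\ell/8}.
\]
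So Lemma~\ref{lem-seg}(i) applies with $\delta=ce^{-\ell/8}$ and $d=Ce^{-\ell/2}e^{-\ell/8}$, giving $\Mod\Omega^*\leq Ce^{-\ell/2}$. Lemma~\ref{lem-seg}(ii) then yields the first inequality in \eqref{upper}.

\subsection{A conformal model}
The proof of \eqref{claim} indicates the shape of the second extremal. It should consist of a long straight channel, opening at each end like the tip of the slit of the Koebe function. We first build the part outside the channel.

Let $B$ be the Jordan domain bounded by the regular analytic curve
\[
z=\cos\beta+i\big(\tfrac14\sin\beta+\tfrac12\sin^2\beta\big).
\]
It is symmetric about the imaginary axis, $0\notin\overline B$, and $1-|z|^2\geq\frac7{16}\sin^2\beta$ on $\partial B$. Let $z(\z)$ map $S$ conformally onto $B$, with $z(\pm\infty)=\pm1$ and $z(-\overline\z)=-\overline{z(\z)}$. We now take
\[
F=-\frac12\Big(z+\frac1z\Big)=\frac{1+\xi^2}{1-\xi^2},\qquad\xi=\frac{1+z}{1-z}.
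\]
Then $F$ is bounded and univalent on $\overline S$, it omits $[-1,1]$, and $F'\neq0$. Also $F(\pm\infty)=\mp1$, $F(-\overline\z)=-\overline{F(\z)}$, and $F'(0)<0$.

By reflection, $\xi$ is an analytic function of $w=e^\z$ near $w=0$, say $\xi=c_1w+c_2w^2+\cdots$ with $c_1>0$. The bound on $1-|z|^2$ shows that $\re\xi\geq c|w|^2$ for small imaginary $w$. Hence $\re c_2<0$. One branch of $E_0=\sqrt{F'}$ has the expansion
\[
E_0=2c_1w+3c_2w^2+O(w^3)\qquad(s\to-\infty).
\]
Since $F'(0)<0$, it satisfies $E_0(-\overline\z)=-\overline{E_0(\z)}$. By the expansion, we may fix $T_0$ such that for $s\leq-T_0$,
\begin{equation}\label{E0}
|F-1|<\tfrac14,\qquad\re E_0\geq ce^{2s},\qquad\pm\im E_0'(s\pm i\pi/2)\geq ce^s .
\end{equation}
For the middle inequality, the linear term dominates unless $w$ is nearly imaginary. In that case it has nonnegative real part, and $\re(c_2w^2)\geq c|w|^2$.

\subsection{The mapping $f_1$}
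Put
\[
E(\z)=\sum_{k\in\Z}(-1)^kE_0(\z-k\ell).
\]
Then $E(\z+\ell)=-E(\z)$ and $E(-\overline\z)=-\overline{E(\z)}$. So it suffices to study $E$ for $-\ell/2\leq s\leq0$. There
\[
|E|\leq Ce^s,\qquad E(\z)=E_0(\z)+\overline{E_0(-\ell-\overline\z)}+O(e^{s-\ell}),
\]
and the error term has derivative $O(e^{s-\ell})$ as well. Note that $E$ is real on the segment $s=-\ell/2$, and that $e^{s-\ell}\leq e^{-\ell/2}e^{2s}$. For large $\ell$, \eqref{E0} therefore implies
\begin{equation}\label{signs}
\begin{aligned}
\re E(s+it)&>0&&\text{for }-\ell/2\leq s\leq-T_0,\\
\pm\im E(s\pm i\pi/2)&>0&&\text{for }-\ell/2<s\leq-T_0 .
\end{aligned}
\end{equation}

The integral of $E^2$ over a period is real, and it tends to $\int_{-\infty}^\infty F'\,ds=-2$. Hence there is $\lambda>0$, with $\lambda^2\sim\ell/2$, such that
\[
X=1+\lambda^2E^2
\]
has integral zero over a period. The function $X$ omits $[-1,1]$. For $|s|\leq T_0$ this holds because $|X|$ is large, and elsewhere it follows from \eqref{signs} and symmetry.

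Thus $X=\cosh G$ for an analytic function $G=\rho+i\theta$ with $\rho>0$ on $\overline S$ and $e^G$ periodic. Let $Y=\sinh G$, and let $f_1=u+iv$, normalized by $f_1(-\ell/2)=0$. This mapping has the form \eqref{G}. It is periodic by the choice of $\lambda$, and $f_1(-\overline\z)=-\overline{f_1(\z)}$.

Since $Y^2=X^2-1$ and $Y=X-e^{-G}$,
\begin{equation}\label{Y}
|Y|\leq\sqrt2\,\lambda|E|+\lambda^2|E|^2,\qquad|Y-X|\leq1 .
\end{equation}
On $-\ell/2\leq s\leq0$, the functions $\lambda^{-2}(X-1)$ and $\lambda^{-2}Y$ are therefore bounded by $Ce^s$, and they tend to $F'$ locally uniformly as $\ell\to\infty$. Integrating, we find that uniformly on this set,
\begin{equation}\label{asym}
\lambda^{-2}f_1(\z)=\lambda^{-2}(s+\ell/2)+F(\z)-1+o(1).
\end{equation}
In particular, $\lambda^{-2}f_1\to F$ in $C^1$ on compact subsets of $\overline S$.

We now check (a)--(c) for the boundary curves. Condition (a) holds for any fixed $T$ and large $\ell$.

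For (c), note that $F(\{|s|\leq T_0\})$ is at a positive distance from $[-1,1]$. By \eqref{asym} and symmetry, $\lambda^{-2}f_1(\{T\leq s\leq\ell-T\})$ lies in an arbitrarily small neighborhood of $[-1,1]$, provided $T$ and then $\ell$ are large.

For (b), observe that $v_s=\cosh\rho\sin\theta$ has the same sign as
\[
\sinh\rho\sin\theta=\im X=2\lambda^2\re E\,\im E .
\]
By \eqref{signs}, $v$ is strictly monotone on $[-\ell/2,-T_0]$ along each boundary line. Furthermore $u>0$ for $-\ell/2<s\leq-T_0$. Indeed, $u=0$ on $s=-\ell/2$, and $u_s=1+O(\ell e^{-\ell/2})$ for $-\ell/2\leq s\leq-\ell/4$. For $-\ell/4\leq s\leq-T_0$, \eqref{E0} and \eqref{asym} give $\lambda^{-2}u\geq\frac14+o(1)$. So this arc is simple and, apart from its initial point, lies in the open right half-plane. The arc over $[-\ell+T_0,-\ell/2]$ is its mirror image, and (b) follows.

By Lemmas~\ref{lem-univ} and \ref{lem-min}, $f_1$ is an energy-minimal diffeomorphism onto a bounded ring. For $|s+\ell/2|\leq1$ we have $u_s\geq1/2$, while \eqref{Y} gives $|\nabla v|\leq C\sqrt\ell\,e^{-\ell/2}$. Lemma~\ref{lem-seg}(i) now yields the second inequality in \eqref{upper}.

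Together with \eqref{lowN} and \eqref{lowNe}, this proves part (ii) and completes the proof of Theorem~\ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{A} L. V. Ahlfors, \emph{Conformal Invariants}, McGraw-Hill, New York, 1973.

\bibitem{AIM} K. Astala, T. Iwaniec, and G. Martin, Deformations of annuli with smallest mean distortion, \emph{Arch. Ration. Mech. Anal.} \textbf{195} (2010), 899--921.

\bibitem{C} T. Carleman, \"Uber ein Minimalproblem der mathematischen Physik, \emph{Math. Z.} \textbf{1} (1918), 208--212.

\bibitem{CHM} M. Chuaqui, R. Hern\'andez, and M. J. Mart\'{\i}n, Affine and linear invariant families of harmonic mappings, \emph{Math. Ann.} \textbf{367} (2017), 1099--1122.

\bibitem{CSS} J. Clunie and T. Sheil-Small, Harmonic univalent functions, \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.} \textbf{9} (1984), 3--25.

\bibitem{D} P. L. Duren, \emph{Harmonic Mappings in the Plane}, Cambridge University Press, Cambridge, 2004.

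\bibitem{IKKO} T. Iwaniec, N.-T. Koh, L. V. Kovalev, and J. Onninen, Existence of energy-minimal diffeomorphisms between doubly connected domains, \emph{Invent. Math.} \textbf{186} (2011), 667--707.

\bibitem{IKO1} T. Iwaniec, L. V. Kovalev, and J. Onninen, The Nitsche conjecture, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 345--373.

\bibitem{IKO2} T. Iwaniec, L. V. Kovalev, and J. Onninen, The harmonic mapping problem and affine capacity, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{141} (2011), 1017--1030.

\bibitem{IO} T. Iwaniec and J. Onninen, Mappings of least Dirichlet energy and their Hopf differentials, \emph{Arch. Ration. Mech. Anal.} \textbf{209} (2013), 401--453.

\bibitem{KLZ} D. Kalaj, J. Liu, and J.-F. Zhu, On an Iwaniec--Kovalev--Onninen conjecture for harmonic quasiconformal annulus mappings, arXiv:2609.29795.

\bibitem{KL} L. V. Kovalev and L. Li, On the existence of harmonic mappings between doubly connected domains, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{148} (2018), 619--628.

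\bibitem{N} J. C. C. Nitsche, On the module of doubly-connected regions under harmonic mappings, \emph{Amer. Math. Monthly} \textbf{69} (1962), 781--782.

\bibitem{SS} T. Sheil-Small, Constants for planar harmonic mappings, \emph{J. London Math. Soc.} \textbf{42} (1990), 237--248.

\end{thebibliography}
\end{document}
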